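\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Sg{\Sigma}
\def\II{{\rm II}}
\begin{document}
\sloppy
\title{Compact Complex Families of\\ Codimension-Two Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an oriented conformal $n$-manifold. The space of closed,
connected, oriented codimension-2 submanifolds of $M$ has a natural
complex structure. We prove that its compact complex submanifolds have
dimension at most $n-1$. For $n\geq 4$ this dimension is attained only
when $M$ is the round sphere or the round projective space, and we
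determine all the extremal families. If immersed members are allowed,
exactly the oriented spherical space forms occur. We also prove a
Lefschetz theorem: a submanifold $\Sg$ which moves in a compact complex
family of dimension $d$ satisfies $H_k(M,\Sg;\Z)=0$ for $k<d$.
\end{abstract}

\section{Introduction}
An oriented submanifold of codimension 2 in an oriented conformal
manifold has a complex line bundle for its normal bundle. Its
infinitesimal deformations therefore form a complex vector space.
Brylinski \cite{bryl}, for knots, and LeBrun \cite{leb}, in general,
showed that the resulting almost-complex structure on the space of all
such submanifolds is formally integrable, and that each metric in the
conformal class makes it K\"ahler. The space has no holomorphic charts
in general \cite{lemp,leb}, but it does contain finite-dimensional
complex manifolds. This paper asks how large the compact ones can be,
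and what their existence says about the ambient manifold.

The question was taken up for knots in 3-manifolds by D\'eev and Rogov
\cite{dr}. They proved that a compact complex family of knots is
projective and has dimension at most 2. They also showed that a
2-dimensional family is the family of geodesics of a round $S^3$ or
$\R\P^3$, provided that exactly one member is tangent to each direction
and that the family is invariant under reversal of orientation. No
corresponding results seem to have been available in higher dimensions.

We solve the extremal problem in every dimension $n\geq4$, with no
hypothesis on tangent directions, reversal or analyticity. The maximal
dimension is $n-1$ (Theorem~\ref{bound}). A family of this dimension
forces the manifold to be conformal to a spherical space form, and its
members to be images of round spheres. If the members are embedded,
the manifold is $S^n$ or $\R\P^n$, and the family is a smooth
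hypersurface in a complex quadric (Theorem~\ref{main}). One dimension
lower this rigidity disappears. What survives in all dimensions is an
analogue of the Lefschetz hyperplane theorem (Theorem~\ref{lef}),
although the ambient manifold need not be complex. Our rigidity
argument does not apply when $n=3$. In that dimension we extend the
bound of \cite{dr} to self-intersecting knots, and answer the question,
raised there, whether such knots occur in holomorphic families.

As in \cite{dr}, we study the members which pass through one point.
Their tangent planes define a finite holomorphic map to a quadric. In
the extremal case this map is onto, and over each line of the quadric
a component of the second fundamental form becomes a section of a
negative line bundle. Vanishing arguments of this kind are familiar
from twistor theory; compare \cite{null}.

\section{Holomorphic Families}
Throughout, $(M,g)$ is a connected oriented smooth Riemannian manifold
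of dimension $n\geq3$, not assumed to be compact or complete. We write
$\langle\ ,\ \rangle$ for the complex-bilinear extension of $g$.

Let $\pi:F\to X$ be a smooth fiber bundle whose fibers $\Sg_x$ are
closed, connected, $(n-2)$-dimensional and continuously oriented. Let
$e:F\to M$ be a smooth map which immerses each fiber. We call these
immersed fibers the {\em members} of the family. If $V=\ker \pi_*$,
then $\nu=e^*TM/e_*V$ is a complex line bundle, multiplication by $i$
being the positive rotation through a right angle. The derivative of
$e$ induces a bundle map
$$\lambda:\pi^*TX\to\nu ,$$
which assigns to $\xi\in T_xX$ the corresponding normal variation of
$\Sg_x$.

\begin{defn}
Such a family is a {\em compact holomorphic family of dimension $d$}
if $X$ is a compact connected complex manifold of dimension $d\geq1$,
the map $\lambda$ is complex-linear, and $\lambda(\xi)$ is not
identically zero on $\Sg_x$ for any non-zero $\xi\in T_xX$. It is
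{\em embedded} if $e$ embeds every fiber.
\end{defn}

This depends only on the conformal class of $g$. Compact complex
submanifolds of the space of submanifolds are precisely the embedded
families with distinct members. The following statement uses the
K\"ahler form of \cite{bryl,leb}; for knots it is in \cite{dr}.

\begin{propn}\label{kahler}
For a compact holomorphic family, $M$ is compact, $e$ is surjective,
and $X$ is projective.
\end{propn}
\begin{proof}
Let $\mu$ be the volume form of $g$, and let $\omega=\pi_*e^*\mu$ be
its fiber integral. This is a closed 2-form on $X$. As $\lambda$ is
complex-linear, $\omega$ has type $(1,1)$, and
$$\omega(\xi,i\xi)=\int_{\Sg_x}|\lambda(\xi)|^2\,dA>0\qquad(\xi\neq0).$$
So $\omega$ is a K\"ahler form, and cannot be exact. If $M$ were
non-compact, or if $e$ missed a point, then $\mu$ would be exact near
$e(F)$, and $\omega$ would be exact. Finally, scale $g$ to have volume
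1. Then $[\omega]$ is integral, and Kodaira's embedding theorem applies.
\end{proof}

From now on we use this normalization. The basic example is the family
of round spheres. Give $\C^{n+2}=\C\oplus\C^{n+1}$ the bilinear form
$x\cdot y=-x_0y_0+\sum_{j\geq1}x_jy_j$, and set
$${\cal Q}=\{[x]\in\P^{n+1}\mid x\cdot x=0\},\qquad
{\cal U}=\{[x]\in{\cal Q}\mid x\cdot\bar x>0\}.$$
For $[x]\in{\cal U}$, the function $s_x(z)=x\cdot(1,z)$ on $S^n$
vanishes on a round $(n-2)$-sphere $S_x$. Along $S_x$ its gradient is
non-zero and null, so there is one orientation of $S_x$ for which
$ds_x:\nu\to\C$ is complex-linear. Every oriented round $(n-2)$-sphere
arises from exactly one point of $\cal U$. Differentiating $s_x=0$ gives
$$ds_x(\lambda(\xi))=-\xi\cdot(1,z),$$
so $\lambda$ is complex-linear. If the right-hand side vanishes on
$S_x$, then $\xi\in{\rm span}(x,\bar x)$; since $\xi\cdot x=0$, this
means that $\xi$ represents the zero tangent vector.

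Hence every compact connected complex submanifold of $\cal U$ of
positive dimension is an embedded holomorphic family. The great spheres
form the hyperplane section $x_0=0$, of dimension $n-1$. As observed in
\cite{dr} for $n=3$, perturbing the equation $x_0^k=0$ gives smooth
hypersurfaces of $\cal Q$ of every degree which lie in $\cal U$.

Further examples come from Riemannian submersions $M\to N$ with closed
connected oriented fibers. Taking inverse images preserves normal
planes, and so turns a holomorphic family in $N$ into one in $M$ of the
same dimension. In particular, $S^{n-1}\times S^1$ carries an embedded
family of dimension $n-2$ for every metric which makes the projection
to the round $S^{n-1}$ a Riemannian submersion.

We shall need a local description of a general family. Since $\lambda$
is complex-linear with values in a line, $e$ is a submersion at $f\in F$
exactly when $\lambda_f\neq0$.

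\begin{lem}\label{graph}
Suppose that $\lambda_f\neq0$. Choose holomorphic coordinates
$(w,x')\in\C\times\C^{d-1}$ near $\pi(f)$ with
$\lambda_f(\partial/\partial w)\neq0$. Then $(y,x')$, where $y=e(\cdot)$,
are local coordinates on $F$, and the function $w=\phi(y,x')$ is
holomorphic in $x'$. For fixed $x'$ the level sets of $\phi$ are pieces
of members, and its gradient $P=\nabla\phi$ on $M$ satisfies
$$P\neq0,\qquad\langle P,P\rangle=0 .$$
\end{lem}
\begin{proof}
The derivative of $(e,x')$ is injective at $f$, and the dimensions agree.
If $\zeta\in TF$ and $\pi_*\zeta=\xi=(\xi_w,\xi')$, then
$$\xi_w=d_y\phi(e_*\zeta)+d_{x'}\phi(\xi').$$
Taking $\zeta\in V$ shows that $d_y\phi$ descends to $\nu$, so the
first term on the right is $d_y\phi(\lambda(\xi))$. Taking $\xi'=0$
shows that $d_y\phi:\nu\to\C$ is a complex-linear isomorphism; hence
$P$ is non-zero and null. The equation now shows that $d_{x'}\phi$ is
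complex-linear as well.
\end{proof}

\section{The Dimension Bound}
The regular values of $e$ form an open dense subset of $M$. If $m$ is
one of them, Lemma~\ref{graph} makes $F_m=e^{-1}(m)$ a non-empty
compact complex manifold of dimension $d-1$, with local coordinates
$x'$. The map $\pi:F_m\to X$ is a holomorphic immersion, so $F_m$ is
projective. The null line $[P]$ determines, and is determined by, the
oriented tangent plane of the member. We thus obtain a holomorphic map
$$G:F_m\to Q_m,\qquad G=[\nabla\phi(m,x')],$$
where $Q_m\subset\P(T_mM\otimes\C)$ is the $(n-2)$-dimensional quadric
of null lines.

Each vector $\xi\in T_xX$ has, at each point of $\Sg_x$, a unique lift
whose image under $e_*$ is orthogonal to $e_*V$. We call these lifts
{\em horizontal}. Since the fibers are compact, they define parallel
transport along all paths in $X$.

\begin{lem}\label{stat}
Let $C$ be a compact connected Riemann surface, and $c:C\to X$ a
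non-constant holomorphic map. Then $c$ has no smooth lift to $F$ along
which both $e$ and the plane $e_*V$ are constant.
\end{lem}
\begin{proof}
Pull the family back to $C$. Call a section {\em stationary} if $e$ and
$e_*V$ are constant along it. Fix $a_0\in C$, and let $Z$ be the set of
points of the fiber over $a_0$ which lie on stationary sections.

Stationary sections are horizontal. Thus a point belongs to $Z$ if and
only if it is fixed by transport around all loops at $a_0$, and $e$ and
$e_*V$ remain constant under its transport along all paths. These are
closed conditions, so $Z$ is closed.

Let $\sigma$ be a stationary section. Choose coordinates
$(t,u)\in\R^{n-2}\times\C$ centered at the point $e\circ\sigma$, with
$e_*V$ tangent to $u=0$ there. By the inverse function theorem and the
compactness of $C$, a neighborhood of $\sigma(C)$ is identified with
$C\times\{|t|<r\}$ in such a way that $e(a,t)=(t,u(a,t))$.

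For fixed $t$, the derivative of $u(\cdot,t):C\to\C$ is the composite of
$\lambda\circ c_*$ with the real isomorphism $\nu\to\C$ induced by
$du-u_t\,dt$. This isomorphism either preserves orientation everywhere
or reverses it everywhere. The map $\lambda\circ c_*$ is complex-linear.
So the Jacobian of $u(\cdot,t)$ does not change sign, and it vanishes
only where the derivative does. Its integral over $C$ is zero, because
the area form of $\C$ is exact. Hence $u$ is independent of $a$, every
slice $C\times\{t\}$ is stationary, and $Z$ is open.

The fiber is connected. So if $Z$ were non-empty, stationary sections
would fill the pulled-back family, and $\lambda\circ c_*$ would vanish
identically. This is impossible, since $c_*\neq0$ somewhere.
\end{proof}

\begin{thm}\label{bound}
For every regular value $m$, the map $G:F_m\to Q_m$ is finite. In
particular, a compact holomorphic family has dimension at most $n-1$.
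\end{thm}
\begin{proof}
A fiber of $G$ of positive dimension would contain an irreducible
algebraic curve. Its normalization would contradict Lemma~\ref{stat}.
Therefore $d-1\leq\dim Q_m=n-2$.
\end{proof}

\begin{propn}\label{index}
Suppose that $d\geq2$, that $m$ is a regular value, and that $f\in F_m$.
Then $\Gamma_f=e_*\pi_1(\Sg_{\pi(f)},f)$ has finite index in
$\pi_1(M,m)$.
\end{propn}
\begin{proof}
Let $Y$ be the component of $F_m$ containing $f$. Pulling back by the
immersion $\pi:Y\to X$ gives a compact holomorphic family of dimension
$d-1\geq1$. It has a tautological section, which $e$ maps to $m$. The
fundamental group of its total space is generated by those of the fiber
and of this section, so its image in $\pi_1(M,m)$ is $\Gamma_f$. The
family therefore lifts to the covering of $M$ with group $\Gamma_f$.
By Proposition~\ref{kahler}, this covering is compact.
\end{proof}

\section{A Lefschetz Theorem}
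In this section the family is embedded. We regard $F$ as a submanifold
of $M\times X$, and set
$$X_m=\{x\in X\mid m\in\Sg_x\}.$$
For a regular value $m$, the cycle $F_m$ is Poincar\'e dual to
$e^*[\mu]$. Hence $X_m$ is a smooth divisor dual to $[\omega]$, and is
ample. We need similar information at the critical values.

\begin{lem}\label{affine}
For every $m\in M$, the set $X-X_m$ is empty or affine.
\end{lem}
\begin{proof}
Locally $F$ is the regular zero set of a smooth complex function $s$ on
$M\times X$. We may choose $s$ so that its derivative along $M$ induces
a complex-linear map $\nu\to\C$ at the points of $F$. There
$d_Xs=-d_Ms\circ\lambda$ is complex-linear too. Consequently
$|\bar\partial_Xs|\leq K|s|$ locally.

Let $c:C\to X$ be a holomorphic map from a compact connected Riemann
surface. By the Carleman similarity principle \cite[\S2.3]{ms},
$s(m,c(\cdot))$ is locally the product of a holomorphic function and a
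continuous nowhere-zero function. Thus either $c(C)\subset X_m$, or the
zeros of $s(m,c(\cdot))$ are isolated and have positive index. In the
second case they persist when $m$ is perturbed.

Choose regular values $m_j\to m$. The divisors $X_{m_j}$ have a fixed
degree. By the compactness of the Chow variety, a subsequence converges
to an effective divisor $D$ dual to $[\omega]$, the supports converging
in the Hausdorff metric. Since $F$ is closed, $|D|\subset X_m$.

Suppose that $X_m\neq X$, and let $x\in X_m$. There is an irreducible
curve in $X$ through $x$ and a point outside $X_m$. Applying the second
paragraph to its normalization, we find points of $X_{m_j}$ converging
to $x$. Hence $X_m=|D|$. As $D$ is ample, its complement is affine.
\end{proof}

We now compare the two projections of the complement of $F$. This is a
standard device for incidence varieties in algebraic geometry; compare
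\cite[Chapter 3]{laz}.

\begin{thm}\label{lef}
If $\Sg$ is a member of an embedded compact holomorphic family of
dimension $d$, then $H_k(M,\Sg;\Z)=0$ for all $k<d$.
\end{thm}
\begin{proof}
It suffices to prove that $H^k(M,\Sg;{\mathbb K})=0$ for $k<d$ and every
field $\mathbb K$. Put $W=(M\times X)-F$. Let $\cal L$ be any local
system of finite-dimensional $\mathbb K$-vector spaces on $X$; we also
write $\cal L$ for its pull-back to $W$.

The fibers of $W\to M$ are the sets $X-X_m$. By Lemma~\ref{affine} and
the Andreotti--Frankel theorem \cite{af}, each is empty or has the
homotopy type of a complex of dimension at most $d$. Poincar\'e duality
gives $H^j_c(X-X_m;{\cal L})=0$ for $j<d$. The Leray spectral sequence
with compact supports then gives
\begin{equation}\label{van}
H^j_c(W;{\cal L})=0\qquad(j<d).
\end{equation}

On the other hand, $W\to X$ is a fiber bundle by isotopy extension. The
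groups $H^j_c(M-\Sg_x;{\mathbb K})=H^j(M,\Sg_x;{\mathbb K})$ thus form
local systems ${\cal H}^j$ on $X$. Let $k$ be the least degree in which
${\cal H}^k\neq0$, and take ${\cal L}=({\cal H}^k)^*$. The Leray
spectral sequence of this projection yields
$$H^k_c(W;{\cal L})=H^0(X;{\cal H}^k\otimes({\cal H}^k)^*),$$
which contains the identity endomorphism and so is non-zero. By
(\ref{van}), $k\geq d$.
\end{proof}

The first part of the next corollary uses Poincar\'e duality as in
Wilking's periodicity lemma \cite{wil}.

\begin{cor}\label{top}
Consider an embedded compact holomorphic family of dimension $d>n/2$.
If its members are null-homologous, then $H_k(M;\Z)=0$ for
$n-d\leq k\leq d$. If $M$ is a homology sphere, then so is every member.
\end{cor}
\begin{proof}
Use coefficients in any field. By Theorem~\ref{lef}, restriction
$H^k(M)\to H^k(\Sg)$ is injective for $k\leq d-1$, and the Gysin map
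$H^k(\Sg)\to H^{k+2}(M)$ is bijective for $k\geq n-d$. Their composite
is the product with the class dual to $\Sg$, which is zero. So
$H^k(M)=0$ for $n-d\leq k\leq d-1$, and duality gives the case $k=d$.

If $M$ is a homology sphere, then $H_k(\Sg)=0$ for $0<k\leq d-2$. By
duality, the same holds for $n-d\leq k<n-2$. Since $2d>n$, these ranges
cover all the intermediate degrees.
\end{proof}

These statements are sharp. The great spheres of $S^{d+1}$ give a family
of dimension $d$ in $S^{d+1}\times N$ for any closed connected oriented
$N$, and this manifold has homology in degrees $n-d-1$ and $d+1$. The
inverse images of great 2-spheres under the Hopf map $S^7\to S^4$ form a
family of dimension 3. Its members are $S^3$-bundles over $S^2$, so
$H_3(S^7,\Sg;\Z)\neq0$.

\section{Families of Maximal Dimension}
We return to families which need not be embedded, and assume that
$$n\geq4,\qquad d=n-1 .$$
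By Theorem~\ref{bound}, $G$ maps every component of every regular fiber
$F_m$ onto $Q_m$.

In the notation of Lemma~\ref{graph}, fix $x'$ and let $S=\nabla P$ be
the Hessian of $\phi$, viewed as a symmetric endomorphism of
$TM\otimes\C$. Differentiating $\langle P,P\rangle=0$ gives $SP=0$. If
$\Sg$ is a level set of $\phi$, then
$P^\perp=(T\Sg\otimes\C)\oplus\C P$. Since $\phi$ is constant on $\Sg$,
\begin{equation}\label{hess}
\langle SA,B\rangle=-\langle P,\II(A^\top,B^\top)\rangle
\qquad(A,B\in P^\perp),
\end{equation}
where $\II$ is the second fundamental form of $\Sg$, and $\top$ denotes
the tangential component.

\begin{propn}\label{umb}
Every member is totally umbilic.
\end{propn}
\begin{proof}
First let $f\in F_m$, with $m$ a regular value. Let $E_0$ be a non-zero
null vector in the complexified tangent plane of the member at $f$; such
vectors exist because $n-2\geq2$. The line $G(f)$ and $E_0$ span a
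totally null 2-plane $\Pi\subset T_mM\otimes\C$, so $\P(\Pi)$ is a line
in $Q_m$.

Near $f$, the set $G^{-1}(\P(\Pi))$ is cut out by $n-3$ equations in a
manifold of dimension $n-2$. It therefore contains an irreducible curve
through $f$. Let $C$ be the normalization of this curve. As $G$ is
finite, $C\to\P(\Pi)$ has some degree $k>0$. Let
${\cal T}\subset C\times\Pi$ be the pull-back of the tautological line
bundle. Then $\deg{\cal T}=-k$ and $\deg(\Pi/{\cal T})=k$.

At each point of $C$ we have $\Pi\subset P^\perp$ and $SP=0$. Thus
$$P\otimes[E]\otimes[E]\longmapsto\langle SE,E\rangle$$
defines a homomorphism
${\cal T}\otimes(\Pi/{\cal T})^{\otimes2}\to{\cal O}_C$. By
(\ref{hess}), it is independent of the local function $\phi$. It is
holomorphic, because both $P$ and $S$ at $m$ depend holomorphically on
$x'$. Its source has degree $-k+2k>0$, so it vanishes.

Hence the quadratic form $\langle P,\II(\cdot,\cdot)\rangle$ at $f$
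vanishes on all null vectors, and is a complex multiple of the metric.
The real and imaginary parts of $P$ span the normal plane, so $f$ is an
umbilic point.

Let $B\subset F$ be the open set of non-umbilic points. Where
$\lambda\neq0$, the map $e$ is a submersion, and points over regular
values are dense. So $\lambda=0$ on $B$. Thus $e|_B$ has constant rank
$n-2$, and its kernel is the horizontal distribution. By the constant
rank theorem, $e$ maps a small neighborhood of any point of $B$ onto a
single $(n-2)$-dimensional submanifold. Along a horizontal path in $B$,
therefore, $e$, $e_*V$ and $\II$ are all constant. In particular, such
a path never reaches the boundary of $B$.

It follows that any horizontal leaf in $B$ is a covering space of $X$ on
which $e$ and $e_*V$ are constant. This covering is finite, since an
immersion of a compact manifold has finite fibers. Now $X$ is projective
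and so contains a curve. A finite cover of its normalization lifts to
the leaf, contradicting Lemma~\ref{stat}. Hence $B$ is empty.
\end{proof}

\begin{propn}\label{flat}
The manifold $(M,g)$ is locally conformally flat.
\end{propn}
\begin{proof}
We work near a point of a regular fiber, with $x'$ fixed. Since
$\nabla_PP=SP=0$, the definition of curvature gives the Riccati equation
$$R(A,P)P=-(\nabla_PS)A-S^2A .$$
By (\ref{hess}) and Proposition~\ref{umb}, there is a smooth function
$\kappa$ such that $\langle SA,B\rangle=\kappa\langle A,B\rangle$ for
$A,B\in P^\perp$. The operator $\nabla_P$ preserves $P^\perp$, so
$$\langle(\nabla_PS)A,B\rangle=(P\kappa)\langle A,B\rangle .$$
Also $SA-\kappa A$ is orthogonal to $P^\perp$, and so is a multiple of
$P$. This gives $\langle SA,SB\rangle=\kappa^2\langle A,B\rangle$.
Consequently
$$\langle R(E,P)P,E\rangle=0$$
for every null vector $E\in P^\perp$.

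Since $G$ is onto, this identity holds on every totally null 2-plane at
a regular value $m$. On such planes only the Weyl tensor contributes.
The algebraic Weyl tensors which satisfy the identity form an
$O(n)$-invariant subspace. It is a proper subspace, as the real part of
$(\bar P\wedge\bar E)^{\otimes2}$ shows, and the space of Weyl tensors
is irreducible under $O(n)$ \cite[Chapter 1]{bes}. So the Weyl tensor
vanishes at all regular values, and hence everywhere. As $n\geq4$, the
Weyl--Schouten theorem completes the proof.
\end{proof}

We shall use two further classical facts. A connected totally umbilic
immersed submanifold of $S^n$ of dimension at least 2 lies in a round
sphere of the same dimension. By Fulton and Hansen \cite{fh}, a
holomorphic immersion of a connected projective manifold $Y$ into $\P^N$
is an embedding if $2\dim Y>N$.

\begin{thm}\label{main}
Suppose that $n\geq4$, and that $M$ carries a compact holomorphic family
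$X$ of dimension $n-1$. Then $M$ is conformal to a spherical space form
$S^n/\Gamma$, with $\Gamma\subset SO(n+1)$. There are a smooth
hypersurface $Y\subset{\cal Q}$ contained in $\cal U$ and a finite
covering $Y\to X$, such that the member corresponding to $y\in Y$ is
covered by the round sphere $S_y$.

If the family is embedded, then one of the following holds:
\begin{enumerate}
\item[(a)] $M=S^n$ and $X=Y$;
\item[(b)] $n$ is odd, $M=\R\P^n$, and $X$ is the quadric of all oriented
totally geodesic subspaces $\R\P^{n-2}$.
\end{enumerate}
Conversely, every oriented spherical space form carries a family of
dimension $n-1$, and all the families in (a) and (b) are embedded.
\end{thm}
\begin{proof}
By Proposition~\ref{flat} and \cite{kui}, there is a developing map
$\tilde M\to S^n$, equivariant under a representation $\rho$ of
$\pi_1(M)$ in the M\"obius group. We first show that $\rho$ has finite
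image.

Let $D\subset M$ be a small ball of regular values. Choose a lift of $D$
to $\tilde M$, and a component $O$ of $e^{-1}(D)$. Then $O\to D$ is a
fiber bundle whose fibers are components of the manifolds $F_m$.
Identify the groups $\pi_1(M,m)$, $m\in D$, by paths in $D$. The
subgroup $\Gamma_f$ of Proposition~\ref{index} is locally constant for
$f\in O$, so it equals a fixed group $\Gamma_0$.

For $f\in O$, lift the corresponding member through the chosen lift of
$D$. By Proposition~\ref{umb}, it develops into a round $(n-2)$-sphere,
and $\rho(\Gamma_0)$ preserves this sphere. Fix $m\in D$, with developed
image $z$. As $f$ varies over $O\cap F_m$, these spheres pass through
$z$ with every possible tangent plane. Their intersection thus consists
of $z$ and at most one other point. It follows that $\rho(\gamma)^2$
fixes $z$ for every $\gamma\in\Gamma_0$.

The point $z$ ranges over an open set, so $\rho(\gamma)^2=1$. Thus
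$\rho(\Gamma_0)$ is a finitely generated group of exponent at most 2,
and is finite. By Proposition~\ref{index}, $\rho(\pi_1(M))$ is finite too.

A finite cover of the compact manifold $M$ therefore maps to $S^n$ by a
conformal local diffeomorphism, which must be a diffeomorphism. Hence
$M=S^n/\Gamma$ for a finite group $\Gamma$ of orientation-preserving
M\"obius transformations acting freely. Such a group fixes a point of
hyperbolic $(n+1)$-space, so we may assume that $\Gamma\subset SO(n+1)$.

Pull $F$ back by $S^n\to M$. Each component of each fiber is a closed
umbilic submanifold. It covers a round $(n-2)$-sphere, and so maps
diffeomorphically onto it. These components are parameterized by a
finite covering of $X$. Let $Y$ be a connected component of this
covering.

The map $Y\to{\cal U}$ is smooth, and it carries normal variations to
normal variations. On both sides, the map from tangent vectors to normal
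variations is complex-linear and injective. So $Y\to{\cal U}$ is a
holomorphic immersion. Since $2(n-1)>n+1$, the Fulton--Hansen theorem
shows that it is an embedding. This proves the first assertion.

Now suppose that the family is embedded. If $\Gamma$ is trivial, we have
(a). Otherwise let $1\neq\gamma\in\Gamma$. For each $y\in Y$, the sphere
$\gamma S_y$ is either equal to $S_y$ or disjoint from it. The stabilizer
of $S_y$ is the image of the fundamental group of the member. It is
independent of $y$, and it preserves the orientation of $S_y$.

Choose $z\in S^n$. The conditions $z\in S_y$ and $\gamma z\in S_y$ are
two linear equations on $y$, and they have a solution in $Y$ because
$\dim Y\geq2$. For this solution $\gamma S_y$ meets $S_y$. Hence $\gamma$
stabilizes every $S_y$, and $Y$ lies in the projectivization of one
eigenspace of $\gamma$ on $\C^{n+2}$.

The quadric $\cal Q$ contains no linear $\P^{n-1}$, so this eigenspace
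has dimension at least $n+1$. Since $\gamma$ acts freely on $S^n$, its
eigenvalue 1 is simple, with eigenvector $(1,0)$. The eigenspace is
therefore $\{x_0=0\}$, and $\gamma$ is the antipodal map. So
$\Gamma=\{\pm1\}$, $n$ is odd, and $Y$ is the family of great spheres.
Each member has only one lift, so $X=Y$. This is (b).

For the converse, use the examples of Section 2, and project the great
spheres to $S^n/\Gamma$.
\end{proof}

The examples on $S^{n-1}\times S^1$ show that the hypothesis $d=n-1$
cannot be weakened to $d=n-2$.

We finish with the question in \cite[Remark 1]{dr}: can self-intersecting
knots occur in a holomorphic family of positive dimension?

\begin{propn}
There is a compact holomorphic family of dimension 1 in a round lens
space whose members are distinct, and which contains both embedded and
self-intersecting knots.
\end{propn}
\begin{proof}
Regard $S^3$ as the unit quaternions. For unit imaginary quaternions
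$u,v$, put $C(v,u)=\{q\mid quq^{-1}=v\}$. For fixed $u$, these great
circles are the fibers of a Hopf map, so they form a holomorphic family
parameterized by $v\in S^2$. Two circles $C(v,u)$ and $C(v',u')$ meet if
and only if $\angle(v,v')=\angle(u,u')$. They coincide as sets only if
$u'=\pm u$.

Let $a=e^{2\pi i/5}$ and $b=a^2$. The isometry $\gamma(q)=aqb^{-1}$
generates a group of order 5 acting freely, and
$$\gamma C(v,u)=C(ava^{-1},bub^{-1}).$$
Fix $u\neq i$ close to $i$. The angles $\beta_k=\angle(u,b^kub^{-k})$,
$1\leq k\leq4$, are then small and positive. Project the circles
$C(v,u)$ to $S^3/\langle\gamma\rangle$. Their images are distinct,
because $b^kub^{-k}\neq\pm u$.

The circle $C(i,u)$ is disjoint from its translates, so its image is
embedded. As $v$ moves from $i$ to $j$, the angle $\angle(v,ava^{-1})$
increases from 0 to $4\pi/5$, and so takes the value $\beta_1$. For this
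$v$, the circle $C(v,u)$ meets the different circle $\gamma C(v,u)$, and
its image has a self-intersection.
\end{proof}

\end{document}
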